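\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Spec}{Spec}

\title{The local lifting problem for orthogonal and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
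\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of odd characteristic $p$, and let $\ell\neq 2,p$. We prove that every semisimple orthogonal or symplectic mod $\ell$ Galois representation of $k((x))$ deforms, with its bilinear form and with constant conductor, to a tamely ramified local system. Such a deformation exists in mixed characteristic, and also over $k[[t]]$. Hence orthogonal and symplectic local systems on curves with semisimple local monodromy, however wild, are limits of tame ones with the same cohomology.
\end{abstract}

\section{Introduction}

\subsection{}

Fix an algebraically closed field $k$ of odd characteristic $p$ and a prime $\ell\neq2,p$, and put $\Lambda=\bar{\mathbb F}_\ell$. Write $I$ for the absolute Galois group of $k((x))$ and $P\subset I$ for the wild inertia group. A {\sl local representation} is a continuous representation $V$ of $I$ on a finite dimensional $\Lambda$-vector space. It amounts to an action of a finite group $G$ on a power series ring with invariants $k[[x]]$, together with a faithful representation of $G$. Its {\sl conductor} is
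\[
  a(V):=\dim V/V^I+\Sw V .
\]
A {\sl polarization} of a representation, or of a local system, is a nondegenerate invariant bilinear form which is symmetric or alternating.

Let $R$ be a complete discrete valuation ring with residue field $k$. A {\sl deformation} of $V$ over $R$ is a $\Lambda$-local system on the complement of finitely many sections $x=x_i$ of $\Spec R[[x]]$ whose restriction to $\Spec k((x))$ is $V$. We call it {\sl tame} if it is tamely ramified along these sections; this is automatic if $R$ has characteristic zero. Let $d_i$ be the codimension of the invariants of inertia at $x_i$. For a tame deformation one has $\sum_i d_i\geq a(V)$, with equality if and only if there are no vanishing cycles (\S\ref{deligne}). In case of equality we call the deformation {\sl exact}.

\begin{prob}\label{prob}
Does $V$ have an exact tame deformation?
\end{prob}

Take for $V$ the regular representation of $G$, let $R$ have characteristic zero, and insist that the monodromy group remain $G$. Then Problem \ref{prob} is the classical local lifting problem, by the different criterion of \cite{GM}. In that form it usually has a negative answer. We let the monodromy group grow inside $O(V)$ or $Sp(V)$. Then every obstruction disappears, and one does not even have to leave characteristic $p$.

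\begin{thm}\label{main}
Let $V$ be a semisimple polarized local representation. Then $V$, together with its polarization, has an exact tame deformation
\begin{enumerate}
\item[(a)] over a finite extension of $W(k)$, and
\item[(b)] over $k[[t]]$.
\end{enumerate}
If $V^P=0$, both can be chosen with exactly $a(V)$ branch points, such that each inertia group is generated by a reflection (orthogonal case) or a transvection (symplectic case).
\end{thm}

Semisimplicity is automatic if $\ell\nmid|G|$, so the theorem applies to every local action of every finite group. Patching gives a global statement.

\begin{cor}\label{global}
Let $X$ be a smooth projective curve over $k$, let $j:U\to X$ be a dense open subset, and let $F$ be a polarized $\Lambda$-local system on $U$ with semisimple local monodromy. Let $R$ be $k[[t]]$ or a sufficiently large finite extension of $W(k)$, and let $X_R$ be a smooth projective deformation of $X$. Then $F$ is the special fiber of a polarized local system $\F$ on the complement of finitely many sections of $X_R$, such that the geometric generic fiber $\F_{\bar\eta}$ is tamely ramified and
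\[
  H^i(X,j_*F)\cong H^i(X_{\bar\eta},j_*\F_{\bar\eta})\qquad\text{for all }i.
\]
\end{cor}

In particular, $F\oplus F^\vee$ is a limit of tame local systems in characteristic $p$, for any $F$ with semisimple local monodromy. This is false for $F$ alone: tame characters in characteristic $p$ have order prime to $p$, so they cannot specialize to an Artin--Schreier character.

The proof has three steps. We first extend an irreducible $V$ from the boundary of the $p$-adic open disc to the punctured disc, with a single irregular singularity at the center. Next we replace this singularity by at most $a(V)$ reflections or transvections. This gives (a). Finally we let the branch points move. An intersection argument on a model of the Hurwitz space shows that the reduction acquires as many moduli as there are branch points. Wildly ramified polarized local systems have too few moduli for this, and (b) follows.

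\subsection{}

For a fixed group $G$, lifting to characteristic zero is always possible if $G$ is cyclic. This is Oort's conjecture, proved by Obus--Wewers \cite{OW} and Pop \cite{Pop}. Bouw--Wewers \cite{BW} proved the same for the dihedral group of order $2p$. The recent preprints of Kalita--Ray \cite{KR} and Hayashi \cite{Hay} treat the dihedral groups of order $2p^n$. For $p$ odd these are the only groups all of whose local actions can lift, by the obstructions of Bertin \cite{Bertin} and Chinburg--Guralnick--Harbater \cite{CGH}. Garuti \cite{Gar} lifts arbitrary actions, but his lifts have vanishing cycles in general.

Cyclic and dihedral groups are subgroups of $O_2$, and Theorem \ref{main}(a) is a counterpart of these results in arbitrary rank. It neither uses nor implies them, since our lifts have a larger group. Deformations in characteristic $p$ which simplify the ramification are central to \cite{Pop}. There the group is fixed, and the ramification stays wild.

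Several of our tools are borrowed. The induction by local Fourier transforms, tame induction and twists goes back to Laumon \cite{Lau87} and Henniart \cite{Hen}. The $p$-adic exponential sheaf and its Fourier transform are due to Ramero \cite{Ram}. The stationary phase formula in \S\ref{fourierlift} is the one predicted by Laumon and Malgrange; compare Fu \cite{Fu}. In rank one we rely on the exponentials of Matsuda \cite{Mat} and Pulita \cite{Pul}.

\subsection{}

We do not treat $p=2$, $\ell=2$, or representations which are not semisimple. Nor do we control the monodromy group of the deformation, because the construction uses roots of unity of large $p$-power order.

\begin{question}
Suppose that $V$ is defined over a finite field $\mathbb F_q$. Can the deformations in Theorem \ref{main} be chosen with coefficients in $\mathbb F_q$?
\end{question}

Section \ref{charp} collects what we need in characteristic $p$. The three steps of the proof occupy \S\ref{punctured}, \S\ref{lifts} and \S\ref{tame}.

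\section{Local representations in characteristic $p$}\label{charp}

The main point of this section is Lemma \ref{dev}, which reduces an irreducible local representation to a simpler one. We use it here to count moduli, and in \S\ref{punctured} to construct lifts.

\subsection{Vanishing cycles}\label{deligne}

Consider a tame deformation of $V$, and extend its geometric generic fiber across the points $x_i$ by $j_*$. Let $h^i$ be the dimension of the $i$th group of nearby cycles at the closed point. By Deligne's formula \cite[Th.\ 5.1.1]{Lau81}, $h^i=0$ for $i>1$ and
\[
   h^0-h^1=\dim V+\Sw V-\sum_i d_i .
\]
The nearby cycles in degree $0$ embed into $V^I$. Therefore
\begin{equation}\label{ineq}
   \sum_i d_i\geq a(V),
\end{equation}
with equality if and only if the nearby cycles are $V^I$, placed in degree $0$.

\subsection{The Fourier transform}\label{fourier}

Put $y=1/x$. We write $[m]$ for the $m$th power map and $\eta^*$ for pullback by $y\mapsto\eta y$. A representation or local system $V$ has {\sl type} $\epsilon\in\{\pm1\}$ if $\epsilon^*V\cong V^\vee$.

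Let $\chi_j(f)$ be the character of the Artin--Schreier--Witt equation given by the vector $(f,0,\dots,0)$ of length $j+1$. The necessary embeddings $\mathbb Z/p^{j+1}\to\Lambda^\times$ are fixed in \S\ref{expsheaf}. Every character of $I$ of $p$-power order is a product of characters $\chi_j(cy^d)$, with $c\in k^\times$, $p\nmid d$, and distinct pairs $(j,d)$. The character $\chi_j(cy^d)$ has Swan conductor $dp^j$.

Let $V$ be irreducible of rank $r$ and Swan conductor $s>0$. Let $F$ be its Katz--Gabber extension \cite{Katz}. This is a local system on $\Gm$ with monodromy $V$ at $x=0$, tame at $x=\infty$; its formation is a tensor functor. Let $\hat F$ be the Fourier transform of $F$, the sheaf on the $\xi$-line with stalks $H^1_c(\Gm,F\otimes\chi_0(-x\xi))$. We need the following results from \cite[\S\S1--2]{Lau87}.
\begin{itemize}
\item[(F1)] On $\Gm$ the sheaf $\hat F$ is lisse of rank $r+s$. It is tame at $0$, equal to $j_*j^*\hat F$ there, and its stalk at $0$ has dimension $s$.
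\item[(F2)] The monodromy $\hat V$ of $\hat F$ at $\xi=\infty$ is irreducible, with Swan conductor $s$. One recovers $V$ from $\hat V$, compatibly with extensions of $k$.
\item[(F3)] The first direct image of $\hat F\otimes\chi_0(x\xi)$ on the punctured $x$-line, with or without supports, is $F$. It commutes with base change.
\item[(F4)] If $V$ has type $\epsilon$, then $\hat F|_{\Gm}$ has type $-\epsilon$.
\end{itemize}
Laumon uses $\ell$-adic coefficients. The statements for $\Lambda$ follow by reduction, because the irreducible $\Lambda$-representations of $I$ are precisely the reductions of the irreducible $\ell$-adic ones. Indeed, in both cases irreducibility means that $P$ acts without multiplicities and that $I$ permutes the constituents transitively.

\subsection{D\'evissage}

\begin{lem}\label{dev}
Let $V$ be irreducible of rank $r$ and Swan conductor $s>0$. Write $s/r=\alpha/\beta$ in lowest terms, and let $m$ be the prime-to-$p$ part of $\beta$.
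\begin{enumerate}
\item[(i)] If $m>1$, then $V=[m]_*W$, with $W$ irreducible of rank $r/m$ and Swan conductor $s$. If $V$ has type $\epsilon$, then $W$ has a type $\eta$ with $\eta^m=\epsilon$.
\item[(ii)] If $\beta=1$, write $\alpha=dp^j$ with $p\nmid d$. Then $V=V'\otimes\chi_j(cy^d)$, with $c\in k^\times$ and $\Sw V'<s$. If $V$ has type $\epsilon$, then $\epsilon=-1$, $d$ is odd and $V'$ has type $-1$.
\item[(iii)] If $\beta>1$ is a power of $p$, then (i) applies to $\hat V$, and the resulting $W$ has rank $r/\beta<r$.
\end{enumerate}
\end{lem}

\proof
Let $G$ be the image of $I$ and $m_0$ the prime-to-$p$ part of $|G|$. Let $Z=G_i$ be the last nontrivial ramification group in the lower numbering. By \cite[IV, \S2]{Serre}, for $\mu\geq 1$ the group $G_1$ centralizes $G_\mu/G_{\mu+1}$. Moreover, this quotient embeds into $k$ in such a way that a generator of $G/G_1$ acts as multiplication by $\zeta^\mu$, where $\zeta$ has order $m_0$. Hence $m_0$ divides $\mu(|G_\mu|-|G_{\mu+1}|)$, and
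\[
  \frac{\alpha}{\beta}\,|G|=\sum_{\mu=1}^i|G_\mu|
   =i+\sum_{\mu=1}^i \mu\,(|G_\mu|-|G_{\mu+1}|)\equiv i\pmod{m_0}.
\]
So $\zeta^i$ has order $m$. As $V^Z=0$, the stabilizer of a character of $Z$ occurring in $V$ has index $m$ in $G$.

The first claim of (i) now follows from Clifford theory. If $V$ has type $\epsilon$, then $W^\vee\cong\eta^*W$ for some $\eta$ with $\eta^m=\epsilon$. Thus $\eta^2\in\mu_m$ fixes $W$. Since $V$ is irreducible, $\eta^2=1$.

In case (ii) the group $Z$ acts by scalars, so it has order $p$. Let $M$ be its fixed field. Then $I^\alpha$ acts on $V$ through a character of the Galois group of $M$ with Swan conductor $i$. All upper jumps of $M/k((x))$ are less than $\alpha$. Hence the norm $U_M^i/U_M^{i+1}\to U^\alpha/U^{\alpha+1}$ is an isomorphism \cite[V, \S6]{Serre}. By geometric class field theory \cite{Serre61}, our character of $I^\alpha$ is the restriction of a character of $I$ of $p$-power order and Swan conductor $\alpha$. Only its factor $\chi=\chi_j(cy^d)$ is nontrivial on $I^\alpha$. So $V'=V\otimes\chi^{-1}$ has slope less than $\alpha$. If $V$ has type $\epsilon$, then $\chi\cdot\epsilon^*\chi=\chi^{1+\epsilon^d}$ is trivial on $I^\alpha$. As $p$ is odd, $\epsilon^d=-1$, and the remaining claims follow.

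In case (iii) the slope of $\hat V$ is $\alpha/(\alpha+\beta)$, and $\alpha+\beta$ is prime to $p$.
\Endproof

\begin{prop}\label{moduli}
Let $k'\supset k$ be algebraically closed and $A\subset k'$ finite. Let $F$ be a local system on $\AA^1_{k'}-A$ which is tame at $\infty$. Then the Galois cover defined by $F$ descends to an algebraically closed subfield $k''\supset k$ of transcendence degree at most $\sum_{a\in A}(1+\Sw_aF)$ over $k$.
\end{prop}

\proof
An irreducible local representation over $k'$ with Swan conductor $s$ descends to a field of transcendence degree at most $s$. This is clear for $s=0$, and follows in general from Lemma \ref{dev} by lexicographic induction on $(r,s)$. Indeed, cases (i) and (iii) preserve $s$ and need no new parameter, while case (ii) needs the parameter $c$ and lowers $s$.

Choose $k''$ containing $A$ such that all irreducible constituents of the local monodromies of $F$ descend to $k''$. Unipotent representations are tame. Hence each local monodromy becomes trivial over a finite extension defined over $k''$. By weak approximation there is a finite separable cover $X'\to\PP^1_{k''}$ such that $F$ becomes everywhere unramified on $X'_{k'}$. Since $X'$ is proper, all \'etale covers of $X'_{k'}$ descend to $k''$. So our cover is a quotient of a Galois cover defined over $k''$.
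\Endproof

\section{Local systems on the punctured disc}\label{punctured}

Here we extend an irreducible local representation from the boundary of the open disc to the punctured disc (Theorem \ref{onepoint}). The extension has infinite monodromy, but its shape near the center is explicit.

\subsection{The boundary}\label{boundary}

Let $C$ be the completed algebraic closure of the fraction field of $W(k)$. We use Berkovich spaces over $C$ and the general theorems on their \'etale cohomology: base change for $Rf_!$, Poincar\'e duality, invariance under extension of $C$, and comparison with algebraic cohomology and with nearby cycles \cite{Ber93,Ber94}. A local system is a locally constant \'etale sheaf of finite dimensional $\Lambda$-vector spaces. On a compact set it has finite monodromy. A {\sl Kummer sheaf} is a local system on $\Gm$ trivialized by some $[m]$. We write $\nu$ for the quadratic Kummer sheaf.

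Put $D^*=\{1<|y|<\infty\}$. The following facts are standard in rigid patching; see \cite{Gar,Mat}.
\begin{itemize}
\item The Laurent series over $W(k)$ which converge on some annulus $1<|y|<\rho$ form a henselian discrete valuation ring with residue field $k((x))$. This gives a fully faithful tensor functor from local representations to germs of local systems on such annuli. It commutes with $[m]_*$ for $p\nmid m$. If the germ of $\F$ corresponds to $V$, we say that $\F$ has {\sl boundary} $V$.
\item A local system $F$ on $\Gm$ over $k$ lifts functorially to a neighborhood of the circle $|y|=1$. The two boundaries of the lift are the local monodromies of $F$. Where $F$ is tame, the lift extends over the punctured residue disc as a Kummer sheaf.
\item A local system on the complement of a finite set in $\PP^1$ which is a Kummer sheaf near each missing point is algebraic.
\end{itemize}

\subsection{The exponential sheaf}\label{expsheaf}

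The logarithm makes $\{|w-1|<1\}$ an \'etale $\mu_{p^\infty}$-torsor over $\AA^1$. Fix an embedding $\mu_{p^\infty}(C)\to\Lambda^\times$, and let $L$ be the associated local system of rank one \cite{Ram}. For a function $f$ put $L(f)=f^*L$. Then $L(f+f')=L(f)\otimes L(f')$. Choose compatible roots of unity, and set $\pi_i=\zeta_{p^{i+1}}-1$ and $\pi=\pi_0$. If $|f|<|\pi|$ everywhere, then $\exp f$ converges and $L(f)$ is trivial.

Let $K_N(f)$ be the rank one sheaf defined by a $p^N$th root of $f$, extended by zero at the zeroes and poles of $f$. Where $|f-1|<1$ it equals $L(p^{-N}\log f)$. So on any given compact set
\begin{equation}\label{approx}
   K_N(1+p^Nf)\cong L(f)\qquad\text{for }N\gg0 .
\end{equation}

If $g$ is a nonconstant polynomial, then $L(g)$ has infinite order on every punctured neighborhood of $\infty$. Otherwise a multiple of $g$ would be $\log w$ with $|w-1|<1$. Being bounded, $w$ would extend to $\infty$, and $g$ would have no pole.

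Consider the odd polynomial $g_j(T)=\sum_{i=0}^j\pi_{j-i}T^{p^i}/p^i$, of degree $p^j$. Let $[c]$ be the Teichm\"uller lift of $c$. By \cite{Pul} (see also \cite{Mat}), a $p^{j+1}$th root of $\exp(p^{j+1}g_j([c]y^d))$ generates the unramified extension of the bounded Robba ring whose residue extension is given by the Witt vector $(cy^d,0,\dots,0)$. The two Galois groups correspond under a fixed isomorphism $\mathbb Z/p^{j+1}\cong\mu_{p^{j+1}}$. We use this isomorphism to normalize $\chi_j$. Thus
\begin{equation}\label{pulita}
   L\bigl(g_j([c]y^d)\bigr)\ \text{ has boundary }\ \chi_j(cy^d).
\end{equation}
Likewise, on the closed disc $|v|\leq1$ the sheaf $L(\pi v)$ is the lift of $\chi_0(v)$. Comparing with the special fiber, we see that on this disc
\begin{equation}\label{gauss}
   \dim H^1\bigl(L(\pi v^2)\bigr)=\dim H^1\bigl(L(\pi v)\otimes j_!\nu(v)\bigr)=1 .
\end{equation}

For $g\in zC[z]$ and a Kummer sheaf $\theta$ of rank one, put
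\[
   E(r,g,\theta):=[r]_*\bigl(L(g)\otimes\theta\bigr).
\]
We call $(r,g)$ {\sl reduced} if $g(\eta z)\neq g(z)$ for all $\eta\neq1$ in $\mu_r$. In this case the summands $L(g(\eta z))\otimes\theta$ of $[r]^*E(r,g,\theta)$ have distinct germs at $\infty$. So the germ of $E(r,g,\theta)$ is irreducible.

\begin{lem}\label{coh}
Let $\Hc$ be a local system on $\Gm$, over any complete algebraically closed extension of $C$. Suppose that near $0$ it is a Kummer sheaf whose invariants have dimension $s$, and that near $\infty$ it is $E(n,f,\theta)$ with $\deg f=n$. Then $H^1_c(\AA^1,j_*\Hc)$ has dimension $n-s$, and its cup product pairing with $H^1_c(\AA^1,j_*\Hc^\vee)$ is perfect.
\end{lem}

\proof
{\bf Step 1}: $H^1_c(\Gm,L\otimes\theta')\neq0$ for every Kummer sheaf $\theta'$ of rank one.

By \eqref{approx}, $H^1_c(\{|T|<\rho\},L)$ injects into $H^1_c(\AA^1,K_N(1+p^NT))=0$ for large $N$. Letting $\rho$ grow, and using that $L$ is nontrivial, we get $R\Gamma_c(\AA^1,L)=0$. This settles the case where $\theta'$ is trivial.

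Otherwise consider $L(w(T-1))\otimes\theta'(T)$ on $\AA^1\times\Gm$. Integrating first over $w$ shows that its $R\Gamma_c$ is $\Lambda[-2]$. If $R\Gamma_c(\Gm,L\otimes\theta')$ vanished, integrating first over $T$ would give zero. The groups $H^0_c$ and $H^2_c$ do vanish, so $H^1_c\neq0$.

\medskip\noindent
{\bf Step 2}: if $\rho$ is large, and $N$ is large in terms of $\rho$, then
\[
   R\Gamma_c\bigl(\{\rho\leq|z|<\infty\},\,K_N(1+p^Nf)\otimes\theta\bigr)=0 .
\]
Change the coordinate near $\infty$ so that $f=z^n$. Push forward along $[n]$, and filter $[n]_*\theta$ by sheaves of rank one. This reduces us to $f=z$. Now $H^1_c(\Gm,K_N(1+p^Nz)\otimes\theta)$ has dimension one, and the other cohomology groups vanish. On $\{0<|z|<\rho\}$ our sheaf is $L\otimes\theta$. For large $\rho$ its $H^2_c$ on this set is zero, and its $H^1_c$ is nonzero by Step 1. On the complement $H^0_c$ vanishes. The excision sequence gives the claim.

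\medskip\noindent
{\bf Step 3}. Take $\rho$ and $N$ as in Step 2. Using \eqref{approx} near the circle of radius $\rho^n$, glue $j_*\Hc$ on the inside to $[n]_*(K_N(1+p^Nf)\otimes\theta)$ on the outside. We obtain an algebraic sheaf $\Hc'$ on $\PP^1$. For large $N$ it is the $j_*$-extension of a local system, and its $H^0$ and $H^2$ vanish. The point $0$, the point $\infty$ and the $n$ zeroes of $1+p^Nf$ give
\[
   \chi(\PP^1,\Hc')=2n-(n-s)-n-n=s-n .
\]
By Step 2, $H^1(\PP^1,\Hc')$ is the $H^1_c$ of $j_*\Hc$ on the open disc of radius $\rho^n$. These groups inject into each other as $\rho$ grows, and all have dimension $n-s$. So they are equal to $H^1_c(\AA^1,j_*\Hc)$. The same holds for the dual sheaf, compatibly with cup products. Poincar\'e duality for $\Hc'$ finishes the proof.
\Endproof

\subsection{Extension to the punctured disc}

\begin{thm}\label{onepoint}
Let $V$ be an irreducible local representation of rank $r$ and Swan conductor $s$. There is a local system $\F$ on $D^*$ with boundary $V$ which near $y=\infty$ is isomorphic to $E(r,g,\theta)$, with $(r,g)$ reduced and $\deg g=s$. If $V$ has a given type $\epsilon$, then $\F$ can be chosen of type $\epsilon$.
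\end{thm}

\proof
We use lexicographic induction on $(r,s)$. If $s=0$, then $r=1$, and we take a Kummer sheaf and $g=0$. Otherwise we follow Lemma \ref{dev}.

In case (i) we apply $[m]_*$ to the extension of $W$. The germ at $\infty$ is $E(r,g,\theta)$, with $(r/m,g)$ reduced. A prime dividing $r$ and all exponents of $g$ would divide $\gcd(r,s)=r/\beta$, and hence $r/m$. So $(r,g)$ is reduced.

In case (ii) we tensor the extension of $V'$ with the sheaf \eqref{pulita}. This adds to $g$ a polynomial in $z^r$ of degree $s$. The sheaf \eqref{pulita} has type $-1$ when $d$ is odd, so the type is preserved.

In case (iii) the argument for (i) proves the theorem for $\hat V$. We deduce it for $V$ in the next subsection.
\Endproof

\subsection{The inverse Fourier transform}\label{fourierlift}

Assume Theorem \ref{onepoint} for $\hat V$, and put $n=r+s$. Glue the lift of $\hat F$ to a Kummer sheaf on $0<|\xi|<1$ and to the extension of $\hat V$ on $|\xi|>1$. This gives a local system $\G$ on $\Gm$. Near $\infty$ it is $E(n,g,\theta)$, with $(n,g)$ reduced and $\deg g=s$.

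If $V$ has type $\epsilon$, then all three pieces have type $-\epsilon$, by (F4). The first two isomorphisms agree by functoriality. The third agrees with them after multiplication by a scalar, since $\hat V$ is irreducible. So $\G$ has type $-\epsilon$.

On the punctured $x$-line we define
\[
   \F:=R^1{\rm pr}_!\bigl(j_*\G(\xi)\otimes L(\pi x\xi)\bigr).
\]
We claim that $\F|_{D^*}$ has the required properties.

\medskip\noindent
{\bf Rank and type}. Define $\F'$ in the same way from $\G^\vee$ and $L(-\pi x\xi)$. By Lemma \ref{coh} and (F1), all geometric stalks of $\F$ have dimension $r$, and the pairing $\F\otimes\F'\to\Lambda$ is perfect on stalks. Extend dual bases of a pair of stalks to sections on an \'etale neighborhood. Their pairings are locally constant, so they remain bases nearby. Hence $\F$ is a local system of rank $r$ with dual $\F'$. If $\G$ has type $-\epsilon$, the substitution $\xi\mapsto-\epsilon\xi$ gives $\F'\cong\epsilon^*\F$.

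\medskip\noindent
{\bf The boundary}. Let $|x|=1$. The restriction from $H^1_c(\AA^1)$ to $H^1(\{|\xi|\leq1\})$ is surjective, because $H^2_c(\{|\xi|>1\})=0$. On $\{|x|=1,\ |\xi|\leq1\}$, and on each of its fibers, the integrand has nearby cycles $\hat F\otimes\chi_0(x\xi)$. Here we use that $\hat F$ is tame at $0$. By (F3), restriction is therefore a surjection from $\F|_{|x|=1}$ onto the lift of $F$. Both have rank $r$, so this is an isomorphism. It extends to a neighborhood of the circle, and $\F$ has boundary $V$.

\medskip\noindent
{\bf The germ at $x=0$}. Over some region $|z|>\rho$, where $\xi=z^n$, the integrand is the direct image of $L(\Phi)\otimes\theta$, with $\Phi(z)=g(z)+\pi xz^n$. A point $z_0$ is critical for $\Phi$ if
\[
   x=x(z_0):=-\frac{g'(z_0)}{\pi n z_0^{n-1}} .
\]
This function has a zero of order $r$ at $z_0=\infty$. It defines a finite \'etale map $\varphi$ of degree $r$ from a punctured neighborhood of $z_0=\infty$ onto one of $x=0$. For $x=x(z_0)$ we have
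\[
   \Phi(z_0(1+v))=h(z_0)+z_0^s\,(b_2v^2+\dots+b_nv^n),\qquad h:=g-\frac{zg'}{n}.
\]
Here $\deg h=s$, and the $b_i$ are polynomials in $1/z_0$. The value $b_2(\infty)$ is $s(s-n)/2$ times the leading coefficient of $g$, so it is nonzero.

Let $\Delta(z_0)$ be the closed disc $|z_0^sb_2v^2|\leq|\pi|$. Its radius in $v$ tends to zero as $z_0\to\infty$. Hence for small $x$ the $r$ discs $\Delta(z_0)$ with $\varphi(z_0)=x$ are disjoint. Moreover, on $\Delta(z_0)$ the terms of degree $\geq3$ are smaller than $|\pi|$, and $\theta(1+v)$ is trivial. So on this family of discs
\[
   L(\Phi)\otimes\theta\;\cong\; L(h(z_0))\otimes\theta(z_0)\otimes L(z_0^sb_2v^2).
\]
After adjoining a square root of $z_0^sb_2/\pi$, the last factor becomes the constant family $L(\pi v'^2)$ on $|v'|\leq1$. By \eqref{gauss}, the groups $H^1(\Delta(z_0))$ form a local system $L(h)\otimes\theta'$, with $\theta'$ a Kummer sheaf of rank one.

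Restriction to the discs gives a morphism $\F\to\varphi_*(L(h)\otimes\theta')$ near $x=0$. It is surjective on stalks. Indeed, already $H^1_c(\{|z|>\rho\})$ maps onto $\bigoplus H^1(\Delta(z_0))$, because the complement of the discs is connected and $L(\Phi)\otimes\theta$ is nontrivial on it. Comparing ranks, we find that the morphism is an isomorphism.

Choose a coordinate $z'$ with $z'^r=1/x(z_0)$, and let $\tilde h\in z'C[z']$ be the polar part of $h$. Then $\F\cong E(r,\tilde h,\theta')$ near $x=0$, and $\deg\tilde h=s$.

It remains to see that $(r,\tilde h)$ is reduced. Suppose that $\tilde h$ is invariant under $z'\mapsto\eta z'$, with $\eta\in\mu_r$, and write this substitution as $z_0\mapsto z_1$. Along the critical curve we have
\[
   \pi x z_0^n=x\,\frac{dh}{dx},\qquad g(z_0)=h-x\,\frac{dh}{dx}.
\]
Both functions are therefore invariant up to bounded terms. The first has a pole of order $s$. This gives $\eta^n=1$ and $z_1=\eta z_0(1+O(z_0^{-s}))$. The second then gives $g(\eta z_0)=g(z_0)+O(1)$. Since $(n,g)$ is reduced, $\eta=1$. This completes the proof of Theorem \ref{onepoint}.

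\section{Local lifts}\label{lifts}

We now replace the irregular singularity by ordinary branch points, keeping the polarization.

\subsection{Simple elements}\label{simple}

Call an element of $O(V)$ or $Sp(V)$ {\sl simple} if its fixed space is a hyperplane. A simple element is a reflection in the first case and a transvection in the second. Its order is $2$ or $\ell$, hence prime to $p$.

The {\sl length} of an element is the least number of simple factors needed to write it. Length is subadditive for orthogonal sums. Every element of $O(V)$ has length at most $\dim V$, by the theorem of Cartan--Dieudonn\'e. The same bound holds for every element of $Sp(V)$ other than $-1$, by a theorem of Dieudonn\'e \cite[\S2.1]{OM}.

\subsection{Two local systems of rank two}

Put $\delta=p^N/2$.

\begin{lem}\label{model}
Let $\theta\in\{1,\nu\}$, and let $B$ be a closed annulus around $0$ contained in $\{1<|u|<\infty\}$. For large $N$ there is a self-dual algebraic local system $\Sc$ of rank two on $\PP^1-\{0,\delta^{-2},\infty\}$ with the following properties.
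\begin{enumerate}
\item[(i)] $\Sc|_B\cong E(2,z,\theta)|_B$.
\item[(ii)] The monodromy at $\infty$ has a nonzero fixed vector.
\item[(iii)] The eigenvalues of the monodromy at $\delta^{-2}$ have order divisible by $p^N$.
\end{enumerate}
\end{lem}

\proof
Let $M=K_N\bigl((1+\delta v)/(1-\delta v)\bigr)$ on the $v$-line. It has type $-1$. For large $N$ it is isomorphic to $L(v)$ on any given disc.

For $\theta=1$ take $\Sc=[2]_*M$. All three properties are clear. This is the dihedral cover of conductor one, as in \cite[\S5]{BW}, with $p$ replaced by $p^N$.

For $\theta=\nu$ take the Euler integral
\[
   \Sc_u=H^1\bigl(\PP^1,\;M(v)\otimes j_!\nu(v^2/u-1)\bigr),
\]
where the second factor is extended by zero at $\pm\sqrt u$ and is unramified at $v=\infty$. The integrand is ramified at the four points $\pm\delta^{-1}$ and $\pm\sqrt u$. So $\Sc$ is a local system of rank two. It is self-dual, by Poincar\'e duality and the substitution $v\mapsto-v$.

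At $u=\infty$ only the two points $\pm\sqrt u$ collide. The vanishing cycles have dimension one, which gives (ii). At $u=\delta^{-2}$ there are two collisions, each contributing one vanishing cycle. The monodromy acts on such a cycle by the product of the two colliding local monodromies. So its eigenvalues are $-\zeta^{\pm1}$, with $\zeta$ of order $p^N$.

For (i), write $u=z^2$ and restrict to the two discs $v=\pm z+\pi v'$, $|v'|\leq1$. On the first of them the integrand is
\[
   L(z)\otimes\nu(z)\otimes L(\pi v')\otimes j_!\nu(v').
\]
By \eqref{gauss}, restriction defines a morphism $\Sc\to E(2,z,\nu)$ on $B$. It is surjective, because $H^2_c$ of the complement of the two discs vanishes. Both sides have rank two.
\Endproof

\subsection{Construction of the lift}

\begin{prop}\label{lift}
Let $V$ be a semisimple polarized local representation with $V^P=0$, and let $F$ be its Katz--Gabber extension. There are $b\leq a(V)$ points $x_i\in C$ with $|x_i|<1$ and a polarized algebraic local system on $\AA^1_C-\{x_1,\dots,x_b\}$ which has simple monodromy at each $x_i$ and restricts to the lift of $F$ on $|x|=1$.
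\end{prop}

\proof
We first construct such a local system with arbitrary local monodromies of total length at most $a(V)$. For this we may split $V$ into orthogonal summands. So we may assume that $V=W\oplus W^\vee$ is hyperbolic with $W$ irreducible, or that $V$ is irreducible.

\medskip\noindent
{\bf Case 1}: $V=W\oplus W^\vee$. Let $W$ have rank $r$ and Swan conductor $s$. Theorem \ref{onepoint} extends $W$ to $D^*$, with germ $E(r,g,\theta)$. Choose an annulus on which the extension has this form. By \eqref{approx}, we may replace the extension beyond this annulus by $[r]_*(K_N(1+p^Ng)\otimes\theta)$, with $N$ large. Add the dual local system.

Each of the $s$ zeroes of $1+p^Ng$ contributes a matrix ${\rm diag}(\zeta,\zeta^{-1})$ on a hyperbolic plane, with $\zeta$ of order $p^N$. This has length at most $2$. The monodromy at $x=0$ has order divisible by $p$. So it is not $-1$, and its length is at most $2r$. The total is at most $2(r+s)=a(V)$.

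\medskip\noindent
{\bf Case 2}: $V$ is irreducible, of rank $r$ and Swan conductor $s$. Theorem \ref{onepoint} gives a self-dual extension $\F$. By Schur's lemma we can scale its pairing so that it extends the polarization of $V$. The germ $E(r,g,\theta)$ is self-dual too. Hence $\theta^2=1$ and $g(\eta z)=-g(z)$ for some $\eta\in\mu_r$. As $(r,g)$ is reduced, $\eta^2=1$. So $\eta=-1$, $r$ is even and $g$ is odd.

Put $w=z^2$. The germ of $\F$ is $[r/2]_*E(2,g,\theta)$. Since it is irreducible, its polarization is induced from one of $E(2,g,\theta)$. Choose a closed annulus $A$ in the $w$-line over which this description holds, and on which the leading term of $g$ dominates and exceeds $1$. Take it so wide that $L(2g)$ is nontrivial on its preimage in the $z$-line. Then $E(2,g,\theta)|_A$ is irreducible.

Write $g(z)^2=Q(w)$, where $\deg Q=s$. Pull back the local system $\Sc$ of Lemma \ref{model} along
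\[
   u=\frac{Q(w)}{1+\delta^2Q(w)} .
\]
For large $N$, a square root of $u$ differs from $g$ over $A$ by less than $|\pi|$. Moreover $\nu(g)\cong\nu(z)$ there, as $s$ is odd. So the pullback is isomorphic to $E(2,g,\theta)$ on $A$. By irreducibility, the two pairings agree after scaling. We may therefore replace $\F$ beyond $A$ by the direct image of this pullback under $[r/2]$.

The new singularities come from the $s$ roots of $1+\delta^2Q$ and from $w=\infty$. Each root contributes length at most $1$, by Lemma \ref{model}(ii). For large $N$ the monodromy at $x=0$ has order divisible by $p$, by Lemma \ref{model}(iii). So its length is at most $r$. The total is at most $r+s=a(V)$.

\medskip
In both cases we glue the result to the lift of $F$, extended as a Kummer sheaf over $|x|>1$.

Finally, suppose that the monodromy at a point $x_0$ of the open unit disc has length $l$. Riemann's existence theorem gives a polarized local system on $\AA^1$ minus $l$ points, with simple monodromies, which near $\infty$ is the same Kummer sheaf as ours is near $x_0$. Rescale it so that the $l$ points lie very close to $x_0$, and glue it in along a small annulus. After doing this at every branch point we have the required local system. It is algebraic by \S\ref{boundary}.
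\Endproof

\section{Tame deformations}\label{tame}

In this section we move the branch points of the lift and return to characteristic $p$. Until \S\ref{end}, $V$ is as in Proposition \ref{lift}.

\subsection{A model of the Hurwitz space}

Proposition \ref{lift} gives a Galois cover of $\PP^1_C$ whose group $\Gamma$ is a finite subgroup of $O(V)$ or $Sp(V)$. It is a fiber of a family of $\Gamma$-covers over a connected finite \'etale cover $H$ of the space of configurations $(x_1,\dots,x_b)$ in $\AA^1$. This family is defined over the fraction field of a finite extension $R_0$ of $W(k)$.

The stack of stable maps to $\PP^1$ is proper over $\mathbb Z$, with finite diagonal and projective coarse space \cite{AO}. Hence there are a normal integral scheme $\X$ and a projective, generically finite morphism
\[
   (x_1,\dots,x_b):\X\to\AA^b_{R_0}
\]
with the following properties. The part of $\X$ over the configuration space maps onto $H$, and the family of covers extends to a family of stable maps $\Y\to\PP^1_\X$ with an action of $\Gamma$. The components of the special fiber $\X_k$ have dimension $b$.

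Let $q$ be a point of $\X$ with values in an algebraically closed field $k'$. Its {\sl class} $c(q)$ consists of the elements $x_i(q)$ and of the generic fiber of $\Y_q\to\PP^1$. The latter is a finite $k'(x)$-algebra with an action of $\Gamma$, taken up to isomorphism.

\begin{lem}\label{spec}
Let $O\subset k'$ be a valuation ring over $R_0$ which contains the $x_i(q)$. Then $q$ extends to an $O$-point of $\X$. The class of its closed point depends only on $c(q)$ and $O$. Its algebra is the reduction of the integral closure of the Gauss valuation ring $O(x)$ in the algebra of $c(q)$.
\end{lem}

\proof
The point extends by properness. Over $O(x)$ the curve $\Y_O$ is finite. It is also normal there, because it is smooth over $O$ at the generic points of its closed fiber.
\Endproof

Let $c_0$ be the class with all $x_i=0$ whose algebra is the $\Gamma$-torsor defined by $F$. Apply Lemma \ref{spec} to the lift of Proposition \ref{lift} and the valuation ring of $C$. This shows that some $k$-point of $\X$ has class $c_0$.

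Let $\Sigma$ be the nonempty set of components of $\X_k$ which contain a point of class $c_0$. At the generic point of such a component the algebra is again a $\Gamma$-torsor, since this is an open condition.

\begin{prop}\label{many}
For some $Y\in\Sigma$, the class of the geometric generic point of $Y$ does not descend to a subfield of transcendence degree less than $b$ over $k$.
\end{prop}

\proof
The argument is a variant of the negativity lemma of birational geometry. The morphism $\X\to\AA^b_{R_0}$ is generically finite with affine target, so every line bundle on $\X$ has a nonzero section. Hence there is an effective Cartier divisor $E$ such that $-E$ is relatively ample.

Let $e_Y$ and $m_Y$ be the multiplicities of $Y$ in $E$ and in $\X_k$. Choose $Y\in\Sigma$ with $e_Y/m_Y$ minimal, and put
\[
   E':=m_YE-e_Y\X_k .
\]
This Cartier divisor is effective away from the components of $\X_k$ that are not in $\Sigma$. Its support does not contain $Y$. Since $\X_k$ is principal, $-E'$ is relatively ample.

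Let $k'$ be an algebraic closure of $k(Y)$ and $q\in\X(k')$ the generic point. Choose a valuation ring $O\subset k'$, containing $k$ and with residue field $k$, whose center on $Y$ has class $c_0$. Suppose that $c(q)$ descends to a class $c''$ over an algebraically closed field $k''$ with $k\subset k''\subsetneq k'$. Let $Z$ be the closure of $q$ in $\X_{k''}$. It has positive dimension. It lies in a fiber over $\AA^b$, so it is projective.

Let $q'\in Z(k'')$. It is the center of a valuation of $k'$ which is trivial on $k''$ and has residue field $k''$. By Lemma \ref{spec}, $c(q')=c''$. So $q'$ and $q$ have the same class over $k'$. Using Lemma \ref{spec} again, we see that $q'$ specializes along $O$ to a point of class $c_0$. Therefore every component of $\X_k$ through $q'$ belongs to $\Sigma$.

It follows that $E'$ is effective near $Z$. Its support does not contain $Z$, as $Z$ dominates $Y$. Thus $E'|_Z$ is an effective divisor with ample negative on a projective variety of positive dimension. This is impossible.
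\Endproof

\subsection{The branch points separate}

Let $Y$ be as in Proposition \ref{many}, and let $q\in\X(k')$ be its geometric generic point. The $\Gamma$-torsor of $c(q)$ and the representation $V$ of $\Gamma$ define a polarized local system $F_q$ on a dense open subset of $\PP^1_{k'}$.

\begin{prop}\label{separate}
The points $x_1(q),\dots,x_b(q)$ are distinct. The local system $F_q$ is tame, unramified outside these points and $\infty$, and has simple monodromy at each $x_i(q)$.
\end{prop}

\proof
Extend the local ring of $\X$ at the generic point of $Y$ to a complete discrete valuation ring with residue field $k'$. Over this ring we have a $\Gamma$-cover of $\PP^1$ whose generic fiber belongs to $H$ and which is \'etale at the generic point of the closed fiber. By purity it is \'etale outside the sections $x_i$ and $\infty$. No $x_i$ meets $\infty$, so $F_q$ is tame at $\infty$, by Abhyankar's lemma.

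Let $A$ be the set of values $x_i(q)$, and let $n_a\geq1$ be the number of $i$ with $x_i(q)=a$. By \eqref{ineq}, the conductor of $F_q$ at $a$ is at most $n_a$. Suppose that $F_q$ is wild at $a$. An element of order $p$ is not simple (\S\ref{simple}), so the invariants at $a$ have codimension at least $2$. Hence $2+\Sw_aF_q\leq n_a$.

In all cases, therefore, $1+\Sw_aF_q\leq n_a$, and equality holds only if $F_q$ is tame at $a$ and $n_a=1$. Propositions \ref{many} and \ref{moduli} give
\[
   b\;\leq\;\sum_{a\in A}(1+\Sw_aF_q)\;\leq\;\sum_{a\in A}n_a\;=\;b .
\]
So equality holds for every $a$. The sections $x_i$ are thus disjoint. By Abhyankar's lemma the inertia groups are the same on both fibers.
\Endproof

\subsection{The proof of Theorem \ref{main}}\label{end}

We have an orthogonal decomposition $V=V^P\oplus V'$. The tame summand extends, with its polarization, to a Kummer sheaf branched along $x=0$. This is an exact tame deformation over any $R$. So we may assume that $V^P=0$.

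Let $q_0\in Y(k)$ have class $c_0$. For (a) we use that $\X$ is flat over $R_0$. There are a finite extension $R$ of $R_0$ and an $R$-point through $q_0$ whose generic point lies over $H$.

For (b) we note that the conclusions of Proposition \ref{separate} spread out to a dense open subset of $Y$. Choose a curve in $Y$ through $q_0$ which meets this subset. Normalizing and completing it, we get an $R$-point through $q_0$ with $R=k[[t]]$.

In both cases we obtain a $\Gamma$-cover of $\PP^1_R$. It is \'etale at the generic point of the closed fiber, where it reduces to the torsor of $F$. Its generic fiber is tame, with simple inertia at $b$ distinct points $x_i$ of the maximal ideal of $R$. By purity it is \'etale outside these sections and $\infty$. Restricting to $\Spec R[[x]]$ gives a polarized tame deformation of $V$ with $\sum d_i=b\leq a(V)$. By \eqref{ineq} we have $b=a(V)$, so the deformation is exact.
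\Endproof

\noindent{\bf Proof of Corollary \ref{global}:}
Choose an exact tame deformation of the monodromy of $F$ at each point of $X-U$. Lift $F$ to the formal completion of $X_R$ along $U$. All these local systems come from torsors under one finite subgroup of $O(V)$ or $Sp(V)$. On the boundary of each formal disc the two torsors are \'etale lifts of the same one, so they agree. Formal patching \cite{HS} gives $\F$. By \S\ref{deligne}, the nearby cycles of $j_*\F_{\bar\eta}$ are $j_*F$. Proper base change yields the isomorphism in cohomology.
\Endproof

\end{document}
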